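\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Hs}{\mathsf{H}}

\begin{document}

\title{Analytic structure of multi-Regge amplitudes in $\mathcal{N}=4$ SYM theory at arbitrary multiplicity: Conformal Regge poles and phases of Regge cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the separation of planar $\mathcal{N}=4$ SYM amplitudes into conformal Regge poles and Regge cuts, known so far for six, seven and eight gluons, to any number of gluons and to all physical regions. The partial waves of the Steinmann decomposition are rearranged into terms labeled by Motzkin paths. These terms have simple phases, are free of unphysical singularities, and obey the Mandelstam condition. In every region the conformal Regge pole is a single cosine, and the subtraction which leads to it is given in closed form. We also determine all relations between different regions which follow from the Steinmann decomposition and Regge factorization. They hold to all orders in the coupling. One linear relation eliminates half of the regions at every multiplicity, and new reality conditions appear for six to nine gluons but not beyond.
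\end{abstract}

\section{Introduction}

For $N\ge6$ gluons the planar MHV amplitudes of $\mathcal{N}=4$ SYM theory differ from the Bern-Dixon-Smirnov (BDS) ansatz \cite{BDS} by a finite and dual conformally invariant factor $R$, the remainder function. Early evidence for this came from the multi-Regge limit \cite{BLS1,BLS2}. For a $2\to n+1$ amplitude, $N=n+3$, the limit can be taken in $2^n$ physical regions, which differ by the signs of the energies. In the Mandelstam regions the amplitude contains Regge cuts, and the BDS ansatz reproduces them only at one loop.

Regge theory connects the different regions \cite{Weis,BDW}. It writes the amplitude as a sum over maximal sets of nonoverlapping energy channels, as required by the Steinmann relations, and each term carries a real partial wave which is the same in all regions. Lipatov observed for $N=6$ that the factorizing Regge pole has an unphysical singularity in the Mandelstam region, and that a conformally invariant pole term is left when the singularity is absorbed into the cut \cite{Lip10}. Bartels, Kormilitzin and Lipatov carried out this subtraction for $N=7$ \cite{BKL1} and then computed the cuts in leading order \cite{BKL2}. Bartels treated $N=8$, where a product of two cuts and a three-Reggeon cut appear \cite{Bar20}. Each case needed its own calculation. The number of partial waves is the Catalan number $C_n=5,14,42,\dots$, and it has remained open whether the procedure works in general.

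Results for arbitrary $N$ have been obtained by other methods, for special regions or at fixed order. If the particles of negative energy form a single block, there is a conjecture for the amplitude to all orders \cite{DD19}. All regions are known at two loops \cite{BPS,DDDP}, where the terms linear in $2\pi i$ obey simple linear relations. Recently three-Reggeon exchange has been computed in the leading logarithmic approximation through four loops for $N=8$, and at three loops for any $N$ \cite{DLZ}.

In this paper we solve the problem of \cite{BKL1} for all $N$ and all regions. There are three results.
\begin{enumerate}
\item The partial waves have a basis labeled by Motzkin paths. One path describes the pole and the others describe cuts. Their phases in any region follow from the three local rules (\ref{rules}).
\item The factorizing Regge pole equals the conformal Regge pole (\ref{confpole}) plus Regge cut terms, whose real coefficients are given in (\ref{subtraction}).
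\item The amplitude has the form (\ref{recursion}), with finite and conformally invariant contributions to $R$. This implies the all-order relations (\ref{oddR}) and (\ref{reality}) between regions, and we show that there are no others.
\end{enumerate}
The first two results are identities for the energy factors. The third rests on the two assumptions of Regge theory which also underlie \cite{BKL1,BKL2,Bar20}, and which are stated in Sec.~\ref{sec:analytic}. We do not derive these assumptions from the field theory, and we do not compute the cut functions.

Our main tool is a product which joins two amplitudes by a production vertex. The Regge cut turns out to measure the failure of associativity when two different vertices are used. Families of this kind are known in algebra as compatible associative products, and Dotsenko has shown that the free algebra of this type has Catalan dimensions \cite{Dot}. We prove directly what we need.

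In Sec.~2 we collect the notation and the assumptions. The basis is constructed in Sec.~3, the subtraction is done in Sec.~4, and Sec.~5 contains the predictions for the remainder function. Explicit results for small $n$ and two of the inductive proofs are placed in the appendices.

\section{The Regge framework}

\subsection{Kinematic regions and BDS phases}\label{sec:regions}

We label the final particles by $0,1,\dots,n$ in the order of their rapidities. The channel $t_k$, with transverse momentum $q_k$, lies between the particles $k-1$ and $k$. The produced particle $a=1,\dots,n-1$ therefore sits between $t_a$ and $t_{a+1}$. For an interval $J=[k,l]$ of channels, $s_J$ is the squared energy of the particles $k-1,\dots,l$, and $s_k=s_{[k,k]}$.

A region is given by the set $I=\{i_1<\dots<i_m\}$ of twisted channels. In \cite{BKL1} it is denoted by $\tau_{i_1}\cdots\tau_{i_m}$. Let $p_J\in\{0,1\}$ be the parity of the number of twists in $J$. Then
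\be\label{signs}
-s_J=e^{-i\pi}|s_J|\quad\text{if }p_J=0,\qquad\qquad -s_J=|s_J|\quad\text{if }p_J=1 .
\ee
We put $\ell_k=\ln(-s_k/\mu^2)$ and
\be
\omega_k=-\frac{\gamma_K}{4}\ln\frac{|q_k|^2}{\lambda^2},\qquad
V_{kl}=\frac{\gamma_K}{4}\ln\frac{|q_k|^2|q_l|^2}{|q_k-q_l|^2\lambda^2},\qquad
\nu_a=-\frac12V_{a,a+1},\qquad \Gamma_a=e^{i\pi\nu_a}.
\ee
Here $\gamma_K$ is the cusp anomalous dimension and $\lambda$ the infrared cutoff. The vertex phases $\nu_1,\nu_2,\dots$ are called $\omega_a,\omega_b,\dots$ in \cite{BKL1}.

We divide the amplitude by the Born term, by the Regge factors $\prod_ke^{\omega_k\ell_k}$, and by the moduli of the BDS vertices, and we call the result $A_I$. The phase of the BDS ansatz was found for all regions in Sec.~3.3 of \cite{BKL1}. It gives
\be\label{BDS}
A_I=R_I\,e^{i\pi V_I}\prod_{a=1}^{n-1}\Gamma_a,\qquad\qquad V_I=\sum_{r<r'}(-1)^{r'-r-1}\,V_{i_ri_{r'}} .
\ee
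The signs in $V_I$ add up to $\lfloor m/2\rfloor$. For $n\le2$ we have $R_I=1$.

A collection $X=(X_I)$ of complex numbers, one for each subset $I$ of an interval of channels, will be called a \emph{region function}. The following criterion tells us when $X$ gives a finite and conformal contribution to $R$. Every difference $V_{kl}-V_{k'l'}$ is independent of $\lambda$ and invariant under M\"obius transformations of the points $0,q_1,\dots,q_n$. We say that a quantity has charge $c$ if it equals $\Gamma_a^{\,c}$ times a finite and conformally invariant function; the choice of $a$ does not matter. A region function on $n$ channels is called \emph{covariant} if
\be\label{charge}
X_I\ \text{ has charge }\ n-1-2\lfloor |I|/2\rfloor\quad\text{for all }I .
\ee
This is the charge of the BDS phase in (\ref{BDS}). The amplitude $A$ is therefore covariant, and so is every acceptable part of it.

\subsection{The factorizing pole term}

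The generating function of the factorizing Regge pole is (Sec.~2.4 of \cite{BKL1})
\be\label{genfun}
(e^{-i\pi\omega_1}-\tau_1)\prod_{a=1}^{n-1}\left(e^{-i\pi\omega_{a+1}}\Gamma_a-\alpha_a\tau_{a+1}+\beta_a\tau_a\tau_{a+1}\right)
=\sum_IP^{(n)}_I\prod_{k\in I}(-\tau_k)\prod_{k\notin I}e^{-i\pi\omega_k},
\ee
where $\tau_k^2=1$ and
\be\label{alphabeta}
\alpha_a=\frac{\sin\pi(\omega_a-\nu_a)}{\sin\pi\omega_a},\qquad
\beta_a=\frac{\sin\pi\nu_a}{\sin\pi\omega_a},\qquad
\Gamma_a=\alpha_a+\beta_a\zeta_a,\qquad \zeta_k=e^{i\pi\omega_k}.
\ee
The coefficients $P_I^{(n)}$ are normalized in the same way as $A_I$. We have $P^{(1)}_I=1$. For $I\subset[1,n]$ and $I'=I\cup\{n+1\}$, multiplication by the next factor in (\ref{genfun}) gives
\be\label{polerec}
P^{(n+1)}_I=\Gamma_nP_I^{(n)},\qquad\qquad P^{(n+1)}_{I'}=\alpha_nP^{(n)}_I+\beta_n\widetilde P^{(n)}_I .
\ee
The tilde describes multiplication by $-\tau_n$. For any region function on $[1,n]$ it is defined by
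\be\label{tilde}
\widetilde X_I=\zeta_nX_{I\cup\{n\}}\quad\text{if }n\notin I,\qquad\qquad
\widetilde X_I=\bar\zeta_nX_{I\setminus\{n\}}\quad\text{if }n\in I .
\ee
The denominators $\sin\pi\omega_k$ are the unphysical singularities which have to be removed.

\subsection{Analytic structure of the $2\to n+1$ amplitude}\label{sec:analytic}

Maximal sets of nonoverlapping energies correspond to the $C_n$ planar binary trees whose nodes, read from left to right, are the channels $1,\dots,n$. We write $T=T^-\vee_kT^+$ for the tree with root $k$ and subtrees $T^\mp$, which may be empty, and $e_k$ for the tree with the single node $k$. Let $J_k$ be the interval formed by the node $k$ and its descendants, and $J_k^\mp$ the parts of $J_k$ to the left and right of $k$. With $\omega'_k+1$ the angular momentum in the $t_k$ channel, the energy factor of $T$ is
\be\label{energy}
E_T=\prod_{k=1}^n\left(\frac{(-s_{J_k})}{(-s_{J_k^-})(-s_{J_k^+})}\right)^{\omega_k'},\qquad (-s_\emptyset)\equiv1,
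\ee
in units of $\mu^2$. The exponent of $(-s_{J_k})$ is thus the difference between $\omega'_k$ and the $\omega'$ of the parent node, as in the lists of \cite{BKL1,Bar20}.

If two adjacent intervals $J,J'$ meet at the particle $a$, then $|s_{J\cup J'}|=|s_Js_{J'}|/\kappa_a$ with $\kappa_a=|q_a-q_{a+1}|^2$. Up to powers of the $\kappa_a$, which we include in the partial waves, $E_T$ is therefore $\prod_ke^{\omega'_k\ell_k}$ times a phase. We denote this phase by $\Phi(T)_I$. The first assumption is the Steinmann decomposition:
\begin{itemize}
\item[(A1)] In all regions
\be\label{SW}
A_I=\int\prod_{k=1}^n\frac{d\omega_k'}{2\pi i}\,e^{(\omega_k'-\omega_k)\ell_k}\sum_TF_T(\omega')\,\Phi(T)_I ,
\ee
where the partial waves $F_T$ are real analytic and independent of $I$, and the contours are symmetric about the real axis.
\end{itemize}
We regard $A_I$ and $R_I$ as functions of the variables $\ell_k$. At each loop order they are polynomials in these variables. In the region $I$ the physical value of $\mathrm{Im}\,\ell_k$ is $0$ for $k\in I$ and $-\pi$ for $k\notin I$. \emph{Different regions will always be compared at equal values of the $\ell_k$, and complex conjugation is performed at real $\ell_k$.}

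It is convenient to collect the partial waves into a formal sum $F=\sum_TF_T\,T$. The real vector space spanned by the trees on an interval $J$ is denoted by $\mathcal P_J$.

To state the second assumption we cut a tree at a channel $k$. Let $T'$ be the tree on $[1,k]$ with the intervals $J_l\cap[1,k]$, $l\le k$, and $T''$ the tree on $[k,n]$ with the intervals $J_l\cap[k,n]$, $l\ge k$. We define the linear map
\be
\rho_kT=T'\otimes T'' .
\ee
Suppose that none of the cross ratios
\be\label{crossratio}
\frac{(-s_J)(-s_k)}{(-s_{J\cap[1,k]})(-s_{J\cap[k,n]})},\qquad k\in J,
\ee
carries a phase. This is the case in the Euclidean region, and whenever there is no twist on one of the two sides of $t_k$. By (\ref{energy}) the phase of $E_T$ is then that of $E_{T'}E_{T''}(-s_k)^{-\omega'_k}$, and the amplitude depends only on $\rho_kF$. In this situation Regge cuts in the $t_k$ channel have to cancel. The second assumption is Regge factorization:
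\begin{itemize}
\item[(A2)] For every $k$ the only singularity of $\rho_kF$ in the $\omega_k'$ plane which contributes is the gluon pole at $\omega'_k=\omega_k$. Its residue is the product of the residues of the two amplitudes with the channels $[1,k]$ and $[k,n]$.
\end{itemize}

\section{Pole and cut terms for an arbitrary number of particles}

\subsection{Motivation: joining two amplitudes}\label{sec:join}

According to (\ref{signs}), the ratio $(-s_{J\cup J'})/[(-s_J)(-s_{J'})]$ for two adjacent intervals has the phase $e^{-i\pi}$ if $p_J=p_{J'}=1$, and the phase $e^{i\pi}$ otherwise. This suggests a product. For region functions $X$ on $J$ and $Y$ on the next interval $J'$, and for any complex number $u$, we define
\be\label{star}
(X\star_uY)_I=X_{I\cap J}\,Y_{I\cap J'}\times
\begin{cases}\bar u&\text{if }p_J=p_{J'}=1,\\ u&\text{otherwise.}\end{cases}
\ee
The product is real linear in the vertex $u$.

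Consider now three factors on consecutive intervals $J,J',J''$, joined by vertices $u$ and $w$. The two bracketings agree unless $p_J=p_{J''}=1$. In that case they give $u\bar w$ and $\bar uw$ for $p_{J'}=0$, and the reverse for $p_{J'}=1$. With $[u,w]=2\,\mathrm{Im}(u\bar w)$ we find
\begin{gather}
(X\star_uY)\star_wZ-X\star_u(Y\star_wZ)=[u,w]\,\langle X,Y,Z\rangle,\label{assocstar}\\
\langle X,Y,Z\rangle_I=i\,(-1)^{p_{J'}}\,p_J\,p_{J''}\,X_{I\cap J}\,Y_{I\cap J'}\,Z_{I\cap J''}.\label{assocvalue}
\end{gather}
In particular each $\star_u$ is associative.

The phases of the trees are products of this kind. We also write $e_k$ for the region function on one channel which equals $1$ in both regions. The factor of the node $k$ in (\ref{energy}) is obtained by joining first $J_k^-$ and then $J_k^+$ to $k$. Hence
\be\label{treephase}
\Phi(T^-\vee_kT^+)=\Phi(T^-)\star_{z_k}e_k\star_{z_k}\Phi(T^+),\qquad z_k=e^{i\pi\omega'_k},
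\ee
where empty subtrees are omitted together with their vertex.

For the $2\to4$ amplitude, $\langle e_1,e_2,e_3\rangle$ equals $i$ in the region $\tau_1\tau_3$, equals $-i$ in the region $\tau_1\tau_2\tau_3$, and vanishes elsewhere. This is the known phase structure of the Regge cut \cite{Lip10,BLP}. The two bracketings of $e_1\star_{\Gamma_1}e_2\star_{\Gamma_2}e_3$ give $e^{\pm i\pi(\nu_1-\nu_2)}$ in these two regions, and their average is the conformal pole of \cite{Lip10}. To use such products in general, we must show that they can be represented with \emph{real} partial waves.

\subsection{Products of partial waves}

In this subsection we take the $\omega'_k$ real, with noninteger differences. Any two of the $z_k$ then form a basis of $\mathbb C$ over $\mathbb R$. Let $S$ and $T$ be trees on adjacent intervals, with roots $r$ and $r'$. By induction on the number of nodes we define
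\be\label{treeprod}
S*_{z_r}T=S^-\vee_r\left(S^+*_{z_r}T\right),\qquad\qquad
S*_{z_{r'}}T=\left(S*_{z_{r'}}T^-\right)\vee_{r'}T^+ ,
\ee
where an empty subtree acts as the unit. For general $u$ the product $S*_uT$ is fixed by real linearity in $u$. It is a real combination of trees. The recursion is a weighted version of the one which defines the Loday-Ronco product \cite{LR}. It implies
\be\label{treeasprod}
T^-\vee_kT^+=(T^-*_{z_k}e_k)*_{z_k}T^+ .
\ee

We need two properties. The first is
\be\label{hom}
\Phi(S*_uT)=\Phi(S)\star_u\Phi(T).
\ee
Both sides are real linear in $u$, so it is enough to take $u=z_r$ and $u=z_{r'}$. For $u=z_r$, Eq.~(\ref{treephase}) and the induction hypothesis turn the left side into $\Phi(S^-)\star_ue_r\star_u(\Phi(S^+)\star_u\Phi(T))$. This equals the right side because $\star_u$ is associative. The other case is the mirror image.

The second property is that $*_u$ is associative as well. For three trees $S,T,Q$ with roots $r,r',r''$, the difference $(S*_uT)*_uQ-S*_u(T*_uQ)$ is a quadratic form in $(\mathrm{Re}\,u,\mathrm{Im}\,u)$. It vanishes identically if it vanishes in three different directions. For $u=z_{r'}$ both terms equal $(S*_uT^-)\vee_{r'}(T^+*_uQ)$. For $u=z_r$ the difference is
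\be
S^-\vee_r\left[(S^+*_uT)*_uQ-S^+*_u(T*_uQ)\right],
\ee
which vanishes by induction, and trivially so if $S^+$ is empty. The case $u=z_{r''}$ is its mirror image.

With two different vertices the difference of the bracketings is real bilinear in $u,w$ and vanishes for $u=w$. It is therefore proportional to $[u,w]$:
\be\label{assoc}
(X*_uY)*_wZ-X*_u(Y*_wZ)=[u,w]\,\langle X,Y,Z\rangle .
\ee
This defines $\langle X,Y,Z\rangle$ as a real combination of trees, and $\Phi$ maps it to (\ref{assocvalue}). We shall also use the identity
\be\label{pentagon}
X*_u\langle Y,Z,Q\rangle=\langle X*_uY,Z,Q\rangle-\langle X,Y*_uZ,Q\rangle .
\ee
To verify it, choose $w$ with $[u,w]=1$ and write $*_u$ as juxtaposition. The two brackets on the right are $(XYZ)*_wQ-XY(Z*_wQ)$ and $(XYZ)*_wQ-X((YZ)*_wQ)$. Their difference is the left side.

\subsection{The general case: a basis of paths}\label{sec:basis}

A Motzkin path $M$ assigns a height $h_k\ge0$ to each channel, with $h_1=h_n=0$. At each produced particle it goes up by one ($\U$), goes down by one ($\D$), or stays level ($\Hs$). We attach a complex vertex $u_a$ to every level step. A path with at least one step has a unique form $M_1\Hs$ or $M_1\U M_2\D$, where $M_1$ and $M_2$ are Motzkin paths on shorter intervals. We define $B_M=e_k$ for the path on the single channel $k$, and
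\be\label{defB}
B_{M_1\Hs}=B_{M_1}*_{u_{n-1}}e_n,\qquad\qquad B_{M_1\U M_2\D}=\langle B_{M_1},B_{M_2},e_n\rangle .
\ee
Since $B_M$ is real linear in each vertex, it can be evaluated on any real tensor $W$ with one index per level step, each index referring to the two values $u_a=1,i$. We denote the result by $B_M(W)$.

We claim that \emph{the $B_M$ with $u_a\in\{1,i\}$ form a basis of $\mathcal P_{[1,n]}$, and the coefficients of a tree in this basis are real polynomials in $\cos\pi\omega'_k$ and $\sin\pi\omega'_k$.}

First we show, by induction on the total number of channels, that a product $X*_uY$ of two elements of the form (\ref{defB}) is a combination of such elements. For $Y=e_n$ this is the definition. In the two remaining cases we use (\ref{assoc}) and (\ref{pentagon}):
\begin{align}
X*_u(Y_1*_we_n)&=(X*_uY_1)*_we_n-[u,w]\,\langle X,Y_1,e_n\rangle,\\
X*_u\langle Y_1,Y_2,e_n\rangle&=\langle X*_uY_1,Y_2,e_n\rangle-\langle X,Y_1*_uY_2,e_n\rangle .
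\end{align}
The induction hypothesis applies to $X*_uY_1$ and $Y_1*_uY_2$, and all terms then have the required form. If the vertices are $1$ or $i$, only integer coefficients occur.

By (\ref{treeasprod}) every tree is an iterated product with the vertices $z_k=\cos\pi\omega_k'+i\sin\pi\omega_k'$. Hence the $B_M$ span $\mathcal P_{[1,n]}$, with polynomial coefficients. Finally, their number $d_n$ satisfies $d_1=1$ and
\be
d_n=2d_{n-1}+\sum_{k=1}^{n-2}d_k\,d_{n-1-k}.
\ee
This is the recurrence of the Catalan numbers. Thus $d_n=C_n$, and the spanning set is a basis. The counting is a form of Touchard's identity \cite{Sha}.

The basis is adapted to Regge factorization. In Appendix~\ref{app:cut} we show that
\be\label{rhoB}
\rho_kB_M=\begin{cases}0&\text{if }h_k>0,\\ B_{M'}\otimes B_{M''}&\text{if }h_k=0,\end{cases}
\ee
where $M'$ and $M''$ are the parts of $M$ on the two sides of $t_k$. The nonzero images are linearly independent. The paths with $h_k>0$ therefore span exactly those combinations of trees which, according to (A2), can carry a Regge cut in the $t_k$ channel. We call $\Hs\cdots\Hs$ the \emph{pole term} and all other $B_M$ \emph{cut terms}.

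For $n=5$ the paths, with the numbers of real components in brackets, are
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\Hs\Hs\Hs\Hs$ (16)&pole&$\U\Hs\Hs\D$ (4)&very long cut\\
$\U\D\Hs\Hs$, $\Hs\U\D\Hs$, $\Hs\Hs\U\D$ (12)&short cuts&$\U\D\U\D$ (1)&double cut\\
$\U\Hs\D\Hs$, $\Hs\U\Hs\D$ (8)&long cuts&$\U\U\D\D$ (1)&three-Reggeon cut
\end{tabular}
\end{center}
The names are those of the contributions found in \cite{Bar20}. It is natural to read $h_k+1$ as the number of Reggeons in the $t_k$ channel, but none of our arguments depends on this interpretation.

\subsection{Rules for the phases}

Let $b_M=\Phi(B_M)$. For a region $I$ and a particle $a$ we define $\epsilon_a\in\{0,1\}$ as the parity of $h_a+|I\cap[1,a]|$. Then $(b_M)_I$ is a product of one factor for each produced particle:
\be\label{rules}
\begin{array}{c|c|c}
\text{step at the particle }a&a+1\notin I&a+1\in I\\ \hline
\Hs&u_a&u_a\text{ if }\epsilon_a=0,\quad\bar u_a\text{ if }\epsilon_a=1\\
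\U&\epsilon_a&\epsilon_a\\
\D&0&i\,(-1)^{\epsilon_a}
\end{array}
\ee
The proof follows (\ref{defB}). For $M_1\Hs$ the last factor is (\ref{star}). For $M_1\U M_2\D$ we use (\ref{assocvalue}), in which $p_J$ is the factor of the step $\U$. If $p_J=1$, the odd number of twists in $J$ compensates the extra unit of height. Inside $M_2$ the parities $\epsilon_a$ are then those of $M_2$ taken by itself, and $\epsilon_{n-1}=p_{J'}$. The remaining factor $i(-1)^{p_{J'}}p_{J''}$ is that of the step $\D$.

The rules contain neither denominators nor angular momenta. They also imply the Mandelstam condition (cf.~\cite{Lip09}): \emph{a path contributes to a region only if, for each $k$, there are at least $h_k$ twists strictly to the left and at least $h_k$ twists strictly to the right of $t_k$.} Indeed, let $a_1<\dots<a_h<k$, with $h=h_k$, be steps $\U$ which start at the heights $0,\dots,h-1$. Their factors vanish unless $|I\cap[1,a_r]|$ has the parity of $r$ for each $r$, and this requires $h$ twists to the left of $t_k$. There are also at least $h$ steps $\D$ with $a\ge k$, and each requires a twist in the channel $a+1$.

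The bound is sharp. If there are at least $h$ twists on each side of $t_k$, the path with steps $\U$ at $i_1,\dots,i_h$ and steps $\D$ at $i_{m-h+1}-1,\dots,i_m-1$ has $h_k=h$ and contributes.

\section{Subtractions at arbitrary multiplicity}

\subsection{The conformal Regge pole}

We insert the BDS vertices $u_a=\Gamma_a$ into the pole term and into its mirror image:
\be
\Psi^R=\big(\cdots(e_1\star_{\Gamma_1}e_2)\star_{\Gamma_2}\cdots\big)\star_{\Gamma_{n-1}}e_n,\qquad
\Psi^L=e_1\star_{\Gamma_1}\big(\cdots\star_{\Gamma_{n-2}}(e_{n-1}\star_{\Gamma_{n-1}}e_n)\cdots\big).
\ee
In $\Psi^R_I$ the vertices just before the second, fourth, \dots\ twist are conjugated. For $I=\{i_1<\dots<i_m\}$ we therefore introduce two sums of $\lfloor m/2\rfloor$ terms,
\be
\nu^R_I=\nu_{i_2-1}+\nu_{i_4-1}+\cdots,\qquad\qquad\nu^L_I=\nu_{i_{m-1}}+\nu_{i_{m-3}}+\cdots,
\ee
and we write the BDS phase (\ref{BDS}) as $e^{i\varphi_I}e^{i\delta_I}$ with
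\be
\varphi_I=\pi\Big(\sum_a\nu_a-\nu^L_I-\nu^R_I\Big),\qquad\qquad\delta_I=\pi\left(V_I+\nu_I^L+\nu_I^R\right).
\ee
The conformal Regge pole is the symmetric combination
\be\label{confpole}
\Psi_I=\tfrac12\left(\Psi_I^L+\Psi^R_I\right)=e^{i\varphi_I}\cos\pi\left(\nu^L_I-\nu^R_I\right).
\ee
Both $\delta_I$ and $\nu^L_I-\nu_I^R$ are combinations of the $V_{kl}$ whose coefficients add up to zero. They are therefore finite and conformally invariant. By (\ref{hom}), $\Psi$ has real partial waves.

For $n=4$, Eq.~(\ref{confpole}) gives
\be
\begin{aligned}
\Psi_{13}=\Psi_{123}=\Psi_{124}&=\Gamma_3\cos\pi(\nu_1-\nu_2),&\qquad\Psi_{14}&=\Gamma_2\cos\pi(\nu_1-\nu_3),\\
\Psi_{24}=\Psi_{234}=\Psi_{134}&=\Gamma_1\cos\pi(\nu_2-\nu_3),&\Psi_{1234}&=\bar\Gamma_1\Gamma_2\bar\Gamma_3 .
\end{aligned}
\ee
After the propagator factors of (\ref{genfun}) are restored, these are the eight renormalized poles of Sec.~4.3 of \cite{BKL1}.

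\subsection{Determination of the subtraction terms}

It remains to show that the factorizing pole differs from $\Psi$ only by cut terms. We decompose each vertex with respect to the channel on its right,
\be
\Gamma_a=x_a+y_a\zeta_{a+1},\qquad
x_a=\frac{\sin\pi(\omega_{a+1}-\nu_a)}{\sin\pi\omega_{a+1}},\qquad
y_a=\frac{\sin\pi\nu_a}{\sin\pi\omega_{a+1}} .
\ee
We will prove that, \emph{for every $n$ and in every region,}
\be\label{subtraction}
P^{(n)}=\Psi^R+\sum_{M:\ \max h_k=1}c_M\,b_M,\qquad
c_M=\prod_{a:\ \U}x_a\prod_{a:\ \Hs,\ h_a=1}y_a\prod_{a:\ \D}2\sin\pi\nu_a ,
\ee
\emph{where the level steps in $b_M$ carry $u_a=\Gamma_a$ at height zero and $u_a=\zeta_{a+1}$ at height one.}

Let $X^{(n)}$ denote the right side of (\ref{subtraction}), which is a sum over all paths of height at most one. Let $Y^{(n)}$ be the analogous sum over paths which end at height one in the channel $n$, evaluated with the same weights and the rules (\ref{rules}). We have $X^{(1)}=1$ and $Y^{(1)}=0$. Take $I\subset[1,n]$ and $I'=I\cup\{n+1\}$, and abbreviate
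\[
X=X_I^{(n)},\quad Y=Y_I^{(n)},\quad \Gamma=\Gamma_n,\quad x=x_n,\quad y=y_n,\quad\zeta=\zeta_{n+1},\quad d=\Gamma-\bar\Gamma .
\]
Adding one step, we obtain
\be\label{transfer}
\begin{array}{c|cccc}
&X^{(n+1)}_I&X^{(n+1)}_{I'}&Y_I^{(n+1)}&Y_{I'}^{(n+1)}\\ \hline
|I|\text{ even}&\Gamma X&\Gamma X-d\,Y&y\zeta Y&y\bar\zeta Y\\
|I|\text{ odd}&\Gamma X&\bar\Gamma X+d\,Y&xX+y\zeta Y&xX+y\zeta Y
\end{array}
\ee

Next we show that the operation (\ref{tilde}) acts as
\be\label{key}
\widetilde X^{(n)}_I=\begin{cases}\zeta_nX_I^{(n)}-(\zeta_n-\bar\zeta_n)\,Y_I^{(n)}&\text{for even }|I|,\\[2pt]
\bar\zeta_nX_I^{(n)}+(\zeta_n-\bar\zeta_n)\,Y_I^{(n)}&\text{for odd }|I|.\end{cases}
\ee
For $n=1$ this is clear. For $n+1$ channels, with $\sigma=\zeta-\bar\zeta$ and the superscript $(n+1)$ omitted, the assertions for $I$ and $I'$ read
\be
\begin{aligned}
|I|\text{ even}:&\qquad\zeta\,(X_I-X_{I'})=\sigma Y_I,\qquad\bar\zeta\,(X_I-X_{I'})=\sigma Y_{I'},\\
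|I|\text{ odd}:&\qquad\zeta X_{I'}-\bar\zeta X_I=\sigma Y_I=\sigma Y_{I'} .
\end{aligned}
\ee
They follow from (\ref{transfer}), because $\sigma y=d$ and $\sigma x=\zeta\bar\Gamma-\bar\zeta\Gamma$.

From (\ref{key}) and (\ref{alphabeta}) we see that $\alpha_nX^{(n)}_I+\beta_n\widetilde X^{(n)}_I$ equals $\Gamma X-d\,Y$ for even $|I|$, and $\bar\Gamma X+d\,Y$ for odd $|I|$. This is the entry $X^{(n+1)}_{I'}$ in (\ref{transfer}). Hence $X^{(n)}$ satisfies the recurrence (\ref{polerec}) with the same initial value as $P^{(n)}$, which proves (\ref{subtraction}).

As an example, in the region $\tau_1\tau_2\tau_3\tau_4$ of the $2\to5$ amplitude the paths $\U\D\Hs$ and $\U\Hs\D$ contribute:
\be
\begin{aligned}
P_{1234}&=\bar\Gamma_1\Gamma_2\bar\Gamma_3-2i\,x_1\sin\pi\nu_2\;\bar\Gamma_3+2i\,x_1y_2\sin\pi\nu_3\;\bar\zeta_3\\
&=\bar\Gamma_1\Gamma_2\bar\Gamma_3-2i\,\frac{\sin\pi(\omega_2-\nu_1)\,\sin\pi\nu_2\,\sin\pi(\omega_3-\nu_3)}{\sin\pi\omega_2\,\sin\pi\omega_3},
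\end{aligned}
\ee
in agreement with Table~3 of \cite{BKL1}.

The coefficients $c_M$ are real, and they contain all the unphysical singularities. A factor $1/\sin\pi\omega_k$ occurs precisely when $h_k=1$, that is, in a term which can carry a cut in the $t_k$ channel. Paths of height two or more are never needed. Since $P^{(n)}$ is symmetric under the exchange of left and right \cite{BKL1}, the mirror image of (\ref{subtraction}) holds as well. The average of the two equations expresses $P^{(n)}-\Psi$ through cut terms. This completes the subtraction for all $n$.

As in any renormalization, finite and covariant cut terms can still be moved into the pole. The pure phases $\Psi^R$ and $\Psi^L$ are two other possible schemes. For six and seven gluons the same freedom is familiar as a choice of contour in the Fourier-Mellin integral \cite{CH,DD18}.

\section{Predictions for the remainder function}

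\subsection{General form of the amplitude}

We now apply the assumptions of Sec.~\ref{sec:analytic} and expand the trees in (\ref{SW}) in the basis $B_M$. The coefficients are real trigonometric polynomials, so the expansion extends to complex $\omega'_k$ and introduces no singularities. Since the phases $b_M$ do not depend on the $\omega'_k$, they can be taken out of the integrals. Assumption (A1) becomes
\be\label{expansion}
A=\sum_Mb_M\big(W_M(\ell)\big),
\ee
with tensors $W_M$ which are real for real $\ell_k$ and do not depend on the region.

Because of (\ref{rhoB}), assumption (A2) says that $W_M$ depends only on the $\ell_k$ with $h_k>0$, and that
\be\label{factor}
W_{M'M''}=W_{M'}\otimes W_{M''}
\ee
whenever a path returns to height zero. The five-point amplitude gives $W_\Hs=\Gamma_a$. The only new functions at a given multiplicity are therefore the $W_{\U M\D}$. They have $C_{n-2}$ real components in total, that is $1,2,5,14,\dots$ for $N=6,7,8,9,\dots$

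Let $\mathcal S_J=\Phi(\mathcal P_J)$ be the real span of the $b_M$ on the interval $J$, and $\mathcal S_n=\mathcal S_{[1,n]}$. We collect the cuts between the channels $k$ and $n$ into $W^{kn}=\sum_Mb_M(W_{\U M\D})$, where $M$ runs over the paths on $[k+1,n-1]$. Summing (\ref{defB}) with the help of (\ref{factor}), we arrive at
\be\label{recursion}
A^{[1,n]}=A^{[1,n-1]}\star_{\Gamma_{n-1}}e_n+\sum_{k=1}^{n-2}\big\langle A^{[1,k]},W^{kn},e_n\big\rangle,\qquad W^{kn}\in\mathcal S_{[k+1,n-1]} .
\ee
The superscript of $A$ indicates its channels, and $A^{[1,1]}=e_1$. For $k>1$ the function $W^{kn}$ belongs to the shorter amplitude $A^{[k,n]}$.

Every term in (\ref{recursion}) is covariant. To see this, note from (\ref{star}) and (\ref{assocvalue}) that both $\star_{\Gamma_a}$ and $\langle\,,\,,\rangle$ preserve the property (\ref{charge}). By induction on $n$, all terms on the right side except the one with $k=1$ are covariant. The left side is covariant as well. The same then holds for $\langle e_1,W^{1n},e_n\rangle$, and hence for $W^{1n}$.

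Iterating (\ref{recursion}) gives $\Psi^R$ plus cut terms. We average with the corresponding expansion in the mirror image of our basis and obtain
\be\label{prediction}
R_I\,e^{i\delta_I}=\cos\pi\left(\nu_I^L-\nu_I^R\right)+\frac12\,e^{-i\varphi_I}\Big[\sum_{M\ne\Hs\cdots\Hs}b_M(W_M)_I+\text{mirror image}\Big].
\ee
For each set of channels, the paths which have $h_k>0$ exactly on this set give a finite and conformally invariant contribution. Equation (\ref{prediction}) extends the final result of \cite{BKL1} to all multiplicities. As in that work, the cut functions include the subtraction terms.

\subsection{Relations between kinematic regions}

Since the same real functions appear in all regions, the $R_I$ are not independent. We begin with a relation which needs only (A1). For a region function let
\be
(\partial X)_I=\sum_{r=1}^m(-1)^{r-1}X_{I\setminus\{i_r\}} .
\ee
Every $X\in\mathcal S_n$ satisfies
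\be\label{odd}
(\partial X)_I=X_I\quad\text{for odd }|I|,\qquad\qquad(\partial X)_I=0\quad\text{for even }|I| .
\ee
This is true for $e_k$, so it is enough to check that it is inherited by products. Suppose that it holds for $X$ on $J$ and for $Y$ on $J'$. In $\partial(X\star_uY)$, the terms in which a twist is removed from $J$ cancel unless $p_J=1$. In that case the remaining parity in $J$ is even, and they add up to $u\,X_{I\cap J}Y_{I\cap J'}$. The terms from $J'$ are treated in the same way and carry the additional sign $(-1)^{p_J}$. Thus
\be
\big(\partial(X\star_uY)\big)_I=\big(p_J+(-1)^{p_J}p_{J'}\big)\,u\,X_{I\cap J}\,Y_{I\cap J'},
\ee
which is (\ref{odd}) for the product.

In terms of $G_I=R_Ie^{i\pi V_I}$ we have found that, \emph{for any multiplicity and to all orders,}
\be\label{oddR}
G_{i_1\dots i_m}=\sum_{r=1}^m(-1)^{r-1}\,G_{I\setminus\{i_r\}}\qquad\text{for odd }m .
\ee
All regions in which the total energy $s_{[1,n]}$ is negative are thereby expressed through regions in which it is positive. For three twists $j<k<l$ we get
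\be\label{three}
R_{jkl}=R_{jk}\,e^{i\pi(V_{jl}-V_{kl})}+R_{kl}\,e^{i\pi(V_{jl}-V_{jk})}-R_{jl}\,e^{i\pi(2V_{jl}-V_{jk}-V_{kl})} .
\ee
The regions on the right have a single block of negative energies. The all-order conjecture of \cite{DD19} for those regions therefore extends to every region with three twists.

To find the remaining relations we need a full description of $\mathcal S_n$. In Appendices~\ref{app:small} and~\ref{app:complete} we prove that \emph{$\mathcal S_n$ consists of all region functions which obey (\ref{odd}) and the following conditions:}
\be\label{reality}
\begin{aligned}
n=1:&\qquad X_\emptyset=\bar X_\emptyset,\\
n=2:&\qquad X_{12}=\bar X_\emptyset,\\
n=3:&\qquad X_{23}=\bar X_{12},\qquad\mathrm{Re}\,X_{13}=\mathrm{Re}\,X_{23},\\
n=4:&\qquad\bar X_{1234}=X_{13}+X_{24}-X_{14},\\
n\ge5:&\qquad\text{no further condition.}
\end{aligned}
\ee
The real dimension of $\mathcal S_n$ is thus $C_n$ for $n\le4$ and $2^n$ for $n\ge5$.

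Now return to (\ref{recursion}). If $1\notin I$ or $n\notin I$, the term with $W^{1n}$ vanishes and $A_I$ is fixed by shorter amplitudes. In each of the other regions the equation can be solved for one component of $W^{1n}$. The tensors $W_{\U M\D}$ are not restricted by (A1) and (A2), so the only constraint is that $W^{1n}$ lies in $\mathcal S_{[2,n-1]}\cong\mathcal S_{N-5}$. We conclude that, \emph{at fixed $q_k$ and $\ell_k$, the relations between regions implied by (A1) and (A2) are the reduction to shorter amplitudes, Eq.~(\ref{oddR}), and the conditions (\ref{reality}) applied to $W^{1n}$.} The latter amount to $1,2,3,2$ real equations for $N=6,7,8,9$. For $N\ge10$ no new reality condition arises.

\subsection{The cases $2\to4$, $2\to5$ and $2\to6$}

For $N=6$ the relations say that $A_{13}=\cos\pi(\nu_1-\nu_2)+if$ and $A_{123}=\cos\pi(\nu_1-\nu_2)-if$ with one real function $f(\ell_2)$. This is the result of \cite{Lip10,BLP}. For $N=7$ the cuts are described by four real functions, as in \cite{BKL1}, and the reality condition takes the form $\bar A_{1234}=A_{13}+A_{24}-A_{14}$.

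For $N=8$ we put $\Pi=\Gamma_1\Gamma_2\Gamma_3\Gamma_4$ and $W=W^{15}$. By (A2), $G_I$ does not change when untwisted outer channels are removed. Solving (\ref{recursion}) we find
\be
\begin{aligned}
iW_\emptyset&=\Pi\,(G_{15}-G_{25}),&\quad iW_{23}&=\Pi\,(G_{1235}-G_{123}G_{35}),\\
iW_{24}&=\Pi\,(G_{1245}-G_{124}G_{45}),& iW_{34}&=\Pi\,\big(G_{1345}-G_{2345}-(G_{134}-G_{234})\,G_{45}\big).
\end{aligned}
\ee
The conditions (\ref{reality}) are $W_{34}=\bar W_{23}$ and $\mathrm{Re}\,W_{24}=\mathrm{Re}\,W_{34}$. Using $G_{124}-G_{134}+G_{234}=G_{123}$, which follows from (\ref{odd}), we can write them as
\begin{gather}
\Pi\,\big(G_{1345}-G_{2345}-(G_{134}-G_{234})\,G_{45}\big)=-\,\overline{\Pi\,(G_{1235}-G_{123}G_{35})},\label{eight1}\\
\mathrm{Im}\left[\Pi\,\big(G_{1245}-G_{1345}+G_{2345}-G_{123}G_{45}\big)\right]=0 .\label{eight2}
\end{gather}
The region $\tau_1\tau_2\tau_4\tau_5$ is the zigzag region of \cite{DLZ}, in which three Reggeons are exchanged. Equation (\ref{eight2}) fixes the imaginary part of $A_{1245}=\Pi\,G_{1245}$ to all orders in terms of regions which admit at most two Reggeons.

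A check at arbitrary multiplicity is provided by the terms of first order in $i\pi$. Through two loops they are known \cite{BPS,DDDP} to have the form
\be
G_I=1+\sum_{r<r'}(-1)^{r'-r-1}g_{i_ri_{r'}}+O(\pi^2),
\ee
with imaginary functions $g_{kl}$. On the right side of (\ref{oddR}), each of these terms appears with $m-2$ alternating signs which add up to one, so that (\ref{oddR}) is satisfied. Both sides of (\ref{eight1}) reduce to $g_{15}-g_{25}$, and the bracket in (\ref{eight2}) vanishes at this order. Our relations extend these identities to all powers of $i\pi$.

\section{Conclusions}

We have shown that the unphysical singularities of the factorizing Regge pole can be absorbed by Regge cut terms for any number of produced particles, in agreement with the Steinmann relations and the Mandelstam condition. The subtraction is given by (\ref{subtraction}), and what remains is the conformal pole (\ref{confpole}). The calculation becomes short once the trees of the Steinmann decomposition are replaced by Motzkin paths, because the trigonometric denominators then disappear from the phase factors.

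The same basis gives the general form of the remainder function and all relations between regions which follow from the two assumptions of Regge theory. Beyond first order in $i\pi$ we have not compared (\ref{oddR}), (\ref{eight1}) and (\ref{eight2}) with explicit amplitudes for $N\ge8$. Such a comparison would test the assumptions themselves.

The cut functions $W_{\U M\D}$ require dynamical input. For $N\le9$ they can be read off from the physical regions. For $N=10$ there are $42$ new functions, while $\mathcal S_5$ has dimension $32$. From this multiplicity on, additional information, such as multiple energy discontinuities, is needed to separate them.

\appendix

\section{Explicit results for small $n$}\label{app:small}

Because of (\ref{odd}) it is enough to list the regions with an even number of twists. Conversely, since $\partial^2=0$, arbitrary values in these regions extend uniquely to a solution of (\ref{odd}).

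For $n=1$ the space $\mathcal S_1$ consists of the real multiples of $e_1$. For $n=2$ we have $X_\emptyset=u_1$ and $X_{12}=\bar u_1$. For $n=3$ and $n=4$ we denote by $v_0$ the product of all vertices of the pole term, and by $v_a$ the same product with $u_a$ conjugated. The rules (\ref{rules}) give
\be
\begin{array}{c|cccc}
&\emptyset&12&23&13\\ \hline
\Hs\Hs&v_0&v_1&\bar v_1&\bar v_1\\
\U\D&0&0&0&i
\end{array}
\ee
and
\be
\begin{array}{c|cccccccc}
&\emptyset&12&23&34&13&24&14&1234\\ \hline
\Hs\Hs\Hs&v_0&v_1&v_2&v_3&v_2&v_3&v_3&\bar v_2\\
\U\D\Hs&0&0&0&0&iu_3&0&0&-i\bar u_3\\
\Hs\U\D&0&0&0&0&0&iu_1&iu_1&0\\
\U\Hs\D&0&0&0&0&0&0&iu_2&i\bar u_2
\end{array}
\ee
For a general real tensor, the numbers $v_0,v_1$ in the first table and $v_0,\dots,v_3$ in the second are independent complex numbers. Together with their conjugates they are just the components of the tensor in the coordinates $u_a,\bar u_a$. In the first table $X_\emptyset$, $X_{12}$ and $\mathrm{Im}\,X_{13}$ are therefore arbitrary. In the second the first seven columns are arbitrary, and each row obeys $\bar X_{1234}=X_{13}+X_{24}-X_{14}$. This proves (\ref{reality}) for $n\le4$.

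We also list the conformal poles $\cos\pi(\nu_I^L-\nu_I^R)$ in the eight regions of the $2\to6$ amplitude which do not reduce to shorter amplitudes:
\be
\begin{array}{c|c@{\qquad}c|c}
I&\nu^L_I-\nu^R_I&I&\nu_I^L-\nu_I^R\\ \hline
15&\nu_1-\nu_4&1235&\nu_3-\nu_4\\
125&\nu_2-\nu_1&1245&0\\
135&\nu_3-\nu_2&1345&\nu_1-\nu_2\\
145&\nu_4-\nu_3&12345&\nu_2+\nu_4-\nu_1-\nu_3
\end{array}
\ee

\section{Recurrence relations for the partial waves}

\subsection{Cutting at a $t$ channel}\label{app:cut}

Let $S$ and $T$ be trees on adjacent intervals, with roots $r$ and $r'$, and let $k$ be a node of $S$, with $\rho_kS=S'\otimes S''$. We show by induction on the number of nodes that
\be\label{rhoprod}
\rho_k(S*_uT)=S'\otimes(S''*_uT).
\ee
By linearity it is enough to consider the two vertices in (\ref{treeprod}).

For $u=z_{r'}$ the root $r'$ and the subtree $T^+$ go to the right factor. The induction hypothesis for $S*_uT^-$ gives $S'\otimes\big((S''*_uT^-)\vee_{r'}T^+\big)$, which is (\ref{rhoprod}).

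For $u=z_r$ the product replaces $S^+$ by $S^+*_uT$. If $r\ge k$, the left factor is not affected, and $S''$ has the root $r$ and the right subtree $S^+$. The same replacement then turns $S''$ into $S''*_uT$. If $r<k$, we have $S'=S^-\vee_r(S^+)'$ and $S''=(S^+)''$, and (\ref{rhoprod}) follows from the induction hypothesis for $S^+*_uT$.

The mirror image of (\ref{rhoprod}) holds if $k$ is a node of $T$. We now apply both formulas to (\ref{assoc}). If $k$ lies in the interval of $Y$, the two bracketings have the same image $(X*_uY')\otimes(Y''*_wZ)$, and
\be
\rho_k\langle X,Y,Z\rangle=0 .
\ee
If $k$ lies in the interval of $X$, we get $\rho_k\langle X,Y,Z\rangle=X'\otimes\langle X'',Y,Z\rangle$. For the last channel we have $\rho_nX=X\otimes e_n$. These formulas cover all positions of $k$ in (\ref{defB}), and (\ref{rhoB}) follows by induction on $n$.

\subsection{Absence of further relations for $n\ge5$}\label{app:complete}

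We introduce anticommuting variables $\theta_k$ and represent a solution of (\ref{odd}) by the even polynomial $X=\sum_{|I|\text{ even}}X_I\,\theta_{i_1}\cdots\theta_{i_m}$. Let $\eta$ be the sum of the variables belonging to the channels of $X$. By (\ref{odd}) the values in the odd regions are the coefficients of $X\eta$. Equations (\ref{star}) and (\ref{assocvalue}) become
\be\label{grass}
X\star_ue_n=uX+\bar u\,X\eta\,\theta_n,\qquad\qquad\langle e_1,Y,e_n\rangle=i\,\theta_1Y\theta_n .
\ee
By (\ref{hom}) both operations preserve the spaces $\mathcal S$. We show by induction that for $n\ge5$ every even polynomial with complex coefficients lies in $\mathcal S_n$.

In the first step we prove that
\be\label{stepone}
X\in\mathcal S_n\quad\text{and}\quad X\eta\,\theta_n\in\mathcal S_n\qquad\text{for every even }X(\theta_1,\dots,\theta_{n-1}).
\ee
If both $X$ and $iX$ lie in $\mathcal S_{n-1}$, this follows by taking the sum and the difference of $X\star_1e_n$ and $(iX)\star_ie_n$. For $n\ge6$ this covers all $X$ by the induction hypothesis, and for $n=5$ it covers the constants.

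Now let $n=5$ and let $X$ have degree two. With $\chi=X_{13}+X_{24}-X_{14}$ and $\Theta=\theta_1\theta_2\theta_3\theta_4$, Appendix~\ref{app:small} shows that $X+\bar\chi\Theta$ and $iX-i\bar\chi\Theta$ lie in $\mathcal S_4$. Joining $e_5$ with the vertices $1$ and $i$, respectively, we obtain
\be
\pm X+\bar\chi\,\Theta+X\eta\,\theta_5\in\mathcal S_5 .
\ee
Hence $X$ and $\bar\chi\Theta+X\eta\theta_5$ lie in $\mathcal S_5$ separately. For $X=c\,\eta\theta_3$ we have $X\eta=0$ and $\chi=c$, so all complex multiples of $\Theta$ lie in $\mathcal S_5$. Since $\Theta\eta=0$, this completes the proof of (\ref{stepone}).

By (\ref{stepone}) and its mirror image, $\mathcal S_n$ contains all even polynomials without $\theta_n$ and all those without $\theta_1$. It remains to treat $\theta_1Y\theta_n$, where $Y$ is even in $\theta_2,\dots,\theta_{n-1}$. Let $\eta'$ be the sum of these inner variables. Two kinds of $Y$ are already available. By (\ref{grass}) we can take any $Y\in i\mathcal S_{n-2}$. By (\ref{stepone}) with $X=\theta_1Z$ we can take $Y=Z\eta'$ for any odd $Z$, that is, any $Y$ with $Y\eta'=0$.

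For $n\ge7$ the first kind exhausts all $Y$ by the induction hypothesis. For $n=6$ it gives arbitrary terms of degree zero and two, and the term of degree four is of the second kind. For $n=5$ the product $Y\eta'$ is determined by the two numbers $Y_\emptyset$ and $Y_{23}+Y_{34}-Y_{24}$. On $\mathcal S_3$ the second number equals $\bar Y_{24}$, so both can be chosen freely on $\mathcal S_3$ and hence on $i\mathcal S_3$. Every $Y$ is therefore a sum of the two kinds. This proves the last line of (\ref{reality}).

\end{document}
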